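\documentclass[12pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,top=2.1cm,bottom=2.6cm,left=2.1cm,right=2.1cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A short proof of the shape analyticity of Neumann-Poincar\'e eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
This note deals with the dependence of the Neumann-Poincar\'e eigenvalues on the shape of a $C^{1,\alpha}$ boundary. Dalla Riva, Lamberti, Luzzini, and Musolino proved that the symmetric functions of the eigenvalues, and a $C^{0,\alpha}$ basis of the associated spectral subspace, are real analytic functions of the parametrization. They also computed the first derivative. We give short proofs of both results in their original generality. Analyticity is first obtained in $L^2$, by dominated convergence, and the eigenvalue equation then transfers it to $C^{0,\alpha}$. No theorem on the shape dependence of layer potentials is used. The derivative comes from two applications of Green's identity, and no kernel is differentiated with respect to the shape.
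\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Our aim is to simplify the proof of a theorem of Dalla Riva, Lamberti, Luzzini, and Musolino \cite{DLLM}, according to which the eigenvalues of the Neumann-Poincar\'e (NP) operator depend analytically on the domain. We do the same for their formula for the first derivative, which extends one of Grieser \cite{Gr14}. In this introduction we fix the setting and explain where the simplification lies.

Let $n\ge2$ and $0<\alpha<1$. Let $\Omega\subseteq\mathbb{R}^n$ be a bounded connected open set of class $C^{1,\alpha}$, with connected exterior and outer unit normal $\nu_\Omega$. Write $s_n$ for the area of the unit sphere, and put $E_2(x):=-\frac1{2\pi}\log|x|$ and $E_n(x):=\frac{1}{(n-2)s_n}|x|^{2-n}$ for $n\ge3$. The single-layer potential and the NP-operator of a density $\psi\in L^2(\partial\Omega)$ are
\[
S_{\partial\Omega}[\psi](x):=\int_{\partial\Omega}E_n(x-y)\psi(y)\,d\sigma_y,\qquad
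K^*_{\partial\Omega}[\psi](x):=\int_{\partial\Omega}\frac{\nu_\Omega(x)\cdot(x-y)}{s_n|x-y|^n}\,\psi(y)\,d\sigma_y,
\]
defined on $\mathbb{R}^n$ and on $\partial\Omega$, respectively.

Shapes are described by the set $\mathcal{A}^{1,\alpha}_{\partial\Omega}$ of injective maps $\phi\in C^{1,\alpha}(\partial\Omega,\mathbb{R}^n)$ whose differential is everywhere injective. The surface $\phi(\partial\Omega)$ bounds a domain $\Omega[\phi]$ of the same type as $\Omega$. We pull back its NP-operator and its single-layer bilinear form to $L^2(\partial\Omega)$ by setting
\[
K^*_\phi[\mu]:=K^*_{\phi(\partial\Omega)}[\mu\circ\phi^{-1}]\circ\phi,\qquad
\langle\mu,\eta\rangle_\phi:=\int_{\phi(\partial\Omega)}S_{\phi(\partial\Omega)}[\mu\circ\phi^{-1}]\;\eta\circ\phi^{-1}\,d\sigma .
\]
When $\phi$ varies, a multiple eigenvalue may split into eigenvalues that are not differentiable in $\phi$. Following Lamberti and Lanza de Cristoforis \cite{LaLa04}, one therefore studies their elementary symmetric functions
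\[
\Lambda^m_h(\lambda_1,\dots,\lambda_m):=\sum_{1\le j_1<\dots<j_h\le m}\lambda_{j_1}\cdots\lambda_{j_h},\qquad h=1,\dots,m.
\]

The main result of \cite{DLLM}, which is Theorem 4.4 there and Theorem \ref{main} here, says that these functions are real analytic in $\phi$, and that the span of the eigenfunctions has a basis that is real analytic with values in $C^{0,\alpha}(\partial\Omega)$. Its proof in \cite{DLLM} rests on the theorem of Lanza de Cristoforis and Rossi \cite{LaRo04,LaRo08} on the shape analyticity of layer potentials in Schauder spaces. We show that one can do without that theorem. The kernel of $K^*_\phi$ stays weakly singular when $\phi$ is complex, so analyticity in $L^2$ is immediate, and this is enough for the eigenvalues. The basis then only needs to be \emph{bounded} in $C^{0,\alpha}$ for complex $\phi$, which follows from the eigenvalue equation and one elementary estimate. The use of complex shapes is borrowed from Henr\'iquez and Schwab \cite{HeSc21} and D\"olz and Henr\'iquez \cite{DoHe}.

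The derivative is computed in \cite[Theorems 5.9 and 5.10]{DLLM} by differentiating a kernel and transforming the resulting hypersingular integrals. We instead test the eigenvalue equation of the perturbed domain against a potential of the unperturbed one, and vice versa. Subtracting gives the shift of the eigenvalues as an integral over the thin layer between the two boundaries, and Theorem \ref{derivative} follows by passing to the limit.

Section \ref{sec:tools} lists the textbook facts that we use. Sections \ref{sec:shape} and \ref{sec:derivative} contain the proofs of the two theorems, and Section \ref{sec:comparison} compares them with earlier work.

\section{Some classical tools}\label{sec:tools}

\paragraph{The boundary.} We have $|\nu_\Omega(x)\cdot(x-y)|\le C|x-y|^{1+\alpha}$ for $x,y\in\partial\Omega$. Moreover, there is $r_0>0$ such that every $x\in\partial\Omega$ has a neighborhood in $\partial\Omega$ that contains all $y\in\partial\Omega$ with $|y-x|<r_0$ and is a graph over the disk $\{z\perp\nu_\Omega(x):|z|<r_0\}$, with
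\begin{equation}\label{graph}
y=x+z+\gamma(z)\nu_\Omega(x),\qquad|\gamma(z)|\le C|z|^{1+\alpha}\le|z|,\qquad d\sigma_y=\bigl(1+O(|z|^\alpha)\bigr)\,dz .
\end{equation}
The constants are uniform in $x$, and the same constants serve for all surfaces $\phi(\partial\Omega)$ with $\phi$ close to the identity $I$ in $C^{1,\alpha}$.

\paragraph{Weakly singular kernels.} We call a kernel on $\partial\Omega$ weakly singular if its modulus is at most $C|x-y|^{\alpha+1-n}$. Such a kernel defines a compact operator on $L^2(\partial\Omega)$. By Young's inequality, the operator maps $L^p$ to $L^q$ whenever $0\le\frac1p-\frac1q<\frac{\alpha}{n-1}$, with a norm bound that depends on the kernel only through $C$.

\paragraph{The single-layer potential.} Let $\psi\in C^{0,\alpha}(\partial\Omega)$. Then $u=S_{\partial\Omega}[\psi]$ is continuous on $\mathbb{R}^n$ and harmonic off $\partial\Omega$. Its restrictions $u^+$ to $\overline\Omega$ and $u^-$ to $\mathbb{R}^n\setminus\Omega$ are $C^1$ up to the boundary, and
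\begin{equation}\label{jump}
\nu_\Omega\cdot\nabla u^\pm=\pm\tfrac12\psi-K^*_{\partial\Omega}[\psi]\qquad\text{on }\partial\Omega
\end{equation}
(see, e.g., \cite[Chap.~4]{DaLaMu21}). In particular, $u$ is locally Lipschitz, and $u^+$ and $u^-$ have the same tangential gradient $\nabla_{\partial\Omega}u$. Green's identity gives
\begin{equation}\label{green}
\int_\Omega\nabla u\cdot\nabla v\,dx=\int_{\partial\Omega}\bigl(\tfrac12\psi-K^*_{\partial\Omega}[\psi]\bigr)\,v\,d\sigma
\end{equation}
for every locally Lipschitz function $v$ on $\mathbb{R}^n$. The following well-known properties hold for real densities of class $C^{0,\alpha}$, and likewise on every $\Omega[\phi]$.
\begin{itemize}
\item[(a)] $K^*_I$ is symmetric for $\langle\cdot,\cdot\rangle_I$. This is Plemelj's principle: take for $v$ a single-layer potential in \eqref{green}.
\item[(b)] $\frac12\psi-K^*_I[\psi]$ has zero integral: take $v=1$.
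\item[(c)] $\langle\cdot,\cdot\rangle_I$ is positive definite if $n\ge3$, and it is so on the densities with zero integral if $n=2$. Indeed, in these cases Green's identity also applies in the exterior and yields $\langle\psi,\psi\rangle_I=\int_{\mathbb{R}^n}|\nabla u|^2dx$. By \eqref{jump}, this vanishes only for $\psi=0$.
\end{itemize}
All of this remains true if a constant is added to $E_2$.

\paragraph{Holomorphic maps.} We use Dunford's criterion in the following form (see \cite[\S\S3.10 and 3.17]{HiPh57}).
\begin{itemize}
\item[(H)] Let $F$ be a bounded map from an open subset of a complex Banach space to a complex Banach space $Y$. Let $W\subseteq Y'$ be such that $\|y\|=\sup_{\ell\in W}|\ell(y)|$ for all $y\in Y$. If $\ell\circ F$ is holomorphic along complex lines for every $\ell\in W$, then $F$ is holomorphic, that is, locally the sum of a convergent power series.
\end{itemize}

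\section{Shape analyticity of the NP-eigenvalues}\label{sec:shape}

We work near a given $\phi_0\in\mathcal{A}^{1,\alpha}_{\partial\Omega}$. Composition with $\phi_0^{-1}$ maps $C^{1,\alpha}$, $C^{0,\alpha}$, and $L^2$ of $\partial\Omega$ isomorphically onto the same spaces of $\phi_0(\partial\Omega)$, and it respects the definitions of $K^*_\phi$ and $\langle\cdot,\cdot\rangle_\phi$. So we may take $\Omega[\phi_0]$ as the reference domain and assume that $\phi_0=I$.

\subsection{Complex shapes}

For $\zeta,\zeta'\in\mathbb{C}^n$ we write $\zeta\cdot\zeta':=\sum_j\zeta_j\zeta'_j$. The number $\zeta\cdot\zeta$ has positive real part on the cone $\mathcal{C}:=\{\zeta\neq0:|\mathrm{Im}\,\zeta|\le\frac12|\mathrm{Re}\,\zeta|\}$. Hence
\[
\rho(\zeta):=\sqrt{\zeta\cdot\zeta}\qquad\text{and}\qquad w(\zeta):=\frac1{s_n\,\rho(\zeta)^n}
\]
are even holomorphic functions near $\mathcal{C}$. They are Lipschitz on compact subsets of $\mathcal{C}$, so by homogeneity
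\begin{equation}\label{w}
|w(\zeta)|\le C|\zeta|^{-n},\qquad|w(\zeta')-w(\zeta)|\le C|\zeta'-\zeta|\,|\zeta|^{-n-1}
\end{equation}
for $\zeta,\zeta'\in\mathcal{C}$ with $\frac14\le|\zeta'|/|\zeta|\le4$.

We regard each $\phi\in C^{1,\alpha}(\partial\Omega,\mathbb{C}^n)$ as defined on $\mathbb{R}^n$, by applying a fixed bounded linear extension operator to the real and imaginary parts of $\phi-I$ (see \cite[Lemma 6.38]{GiTr83}). Put $N_\phi:=(\det D\phi)(D\phi)^{-\intercal}\nu_\Omega$. Let $\mathcal{V}$ be a ball about $I$ in $C^{1,\alpha}(\partial\Omega,\mathbb{C}^n)$ so small that, for $\phi\in\mathcal{V}$, we have $\|D\phi-1_n\|\le\frac13$ on $\mathbb{R}^n$ and $|N_\phi-\nu_\Omega|\le\frac13$ on $\partial\Omega$. Here $1_n$ is the identity matrix. \emph{All constants below are independent of $\phi\in\mathcal{V}$.}

If $z\ne0$ is real and $|\zeta-z|\le\frac13|z|$, then $\zeta\in\mathcal{C}$. Thus $\mathcal{C}$ contains $N_\phi(x)$, $D\phi(x)z$, and $\phi(x)-\phi(y)$ for $x\neq y$. The functions $\sigma_\phi:=\rho(N_\phi)$ and $\nu_\phi:=N_\phi/\sigma_\phi$ are bounded in $C^{0,\alpha}(\partial\Omega)$. For real $\phi$, which is then a diffeomorphism of $\mathbb{R}^n$, they are the area factor and the pulled-back outer normal of $\phi(\partial\Omega)$. Therefore, with $a(x,y):=\nu_\phi(x)\cdot(\phi(x)-\phi(y))$, we have
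\begin{align*}
K^*_\phi[\mu](x)&=\int_{\partial\Omega}k(x,y)\,(\mu\sigma_\phi)(y)\,d\sigma_y,\qquad k(x,y):=a(x,y)\,w(\phi(x)-\phi(y)),\\
\langle\mu,\eta\rangle_\phi&=\int_{\partial\Omega}\int_{\partial\Omega}E_n(\phi(x)-\phi(y))\,(\mu\sigma_\phi)(y)\,(\eta\sigma_\phi)(x)\,d\sigma_y\,d\sigma_x .
\end{align*}
For complex $\phi\in\mathcal{V}$ we take these formulas as definitions, with $\rho$ in place of the modulus in $E_n$.

\begin{lemma}\label{holo}
The operator $K^*_\phi$ is compact on $L^2(\partial\Omega)$. The maps $\phi\mapsto K^*_\phi$ and $\phi\mapsto\langle\cdot,\cdot\rangle_\phi$ are holomorphic from $\mathcal{V}$ to the bounded operators and to the bounded bilinear forms on $L^2(\partial\Omega)$, respectively.
\end{lemma}

\begin{proof}
Since $N_\phi(x)\cdot D\phi(x)(x-y)=\det D\phi(x)\;\nu_\Omega(x)\cdot(x-y)$, Taylor's formula gives
\begin{equation}\label{a}
|a(x,y)|\le C|x-y|^{1+\alpha}.
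\end{equation}
So both kernels are weakly singular, uniformly in $\phi$, and they are holomorphic in $\phi$ for fixed $x\ne y$. By dominated convergence, $\int_{\partial\Omega}\eta\,K^*_\phi[\mu]\,d\sigma$ and $\langle\mu,\eta\rangle_\phi$ are holomorphic along complex lines for all $\mu,\eta\in L^2(\partial\Omega)$. Now apply (H).
\end{proof}

\begin{lemma}\label{smooth}
There is $M\in\mathbb{N}$ such that $\|(K^*_\phi)^M[\mu]\|_{C^{0,\alpha}}\le C\|\mu\|_{L^2}$ for all $\phi\in\mathcal{V}$ and $\mu\in L^2(\partial\Omega)$.
\end{lemma}

\begin{proof}
By Young's inequality, a fixed power of $K^*_\phi$ is bounded from $L^2$ to $L^\infty$. We show that $K^*_\phi$ is bounded from $L^\infty$ to $C^{0,\alpha/2}$ and from $C^{0,\alpha/2}$ to $C^{0,\alpha}$.

Let $f:=\mu\sigma_\phi$, let $x,x'\in\partial\Omega$, and put $r:=|x-x'|$. The points with $|y-x|\le2r$ contribute $O(r^\alpha\|f\|_\infty)$ to each of $K^*_\phi[\mu](x)$ and $K^*_\phi[\mu](x')$. For the other points we put $\zeta:=\phi(x)-\phi(y)$ and $\zeta':=\phi(x')-\phi(y)$, and we write
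\[
k(x',y)-k(x,y)=a(x',y)\bigl(w(\zeta')-w(\zeta)\bigr)+a(x',x)\,w(\zeta)+\bigl(\nu_\phi(x')-\nu_\phi(x)\bigr)\cdot\zeta\,w(\zeta).
\]
By \eqref{w} and \eqref{a}, the first two terms are $O(r|x-y|^{\alpha-n})$, and the integral of this bound over $|y-x|>2r$ is $O(r^\alpha)$. Hence
\[
\bigl|K^*_\phi[\mu](x')-K^*_\phi[\mu](x)\bigr|\le Cr^\alpha\bigl(\|f\|_\infty+|J|\bigr),\qquad
J:=\int_{|y-x|>2r}\zeta\,w(\zeta)f(y)\,d\sigma_y .
\]
The obvious estimate $|J|\le C(1+|\log r|)\|f\|_\infty$ proves the first claim.

For the second, it suffices to show that $|J|\le C$ when $\|f\|_{C^{0,\alpha/2}}\le1$ and $2r<r_0$. Use the coordinates \eqref{graph} and restrict the integral to the annulus $2r<|z|<r_0$. This changes $J$ by $O(1)$, because the discarded points satisfy $2r<|y-x|\le4r$ or $|y-x|\ge r_0$. With $\zeta_0:=-D\phi(x)z$ we have $\zeta=\zeta_0+O(|z|^{1+\alpha})$, and so, by \eqref{w},
\[
\zeta\,w(\zeta)f(y)\,d\sigma_y=\Bigl(\zeta_0\,w(\zeta_0)f(x)+O\bigl(|z|^{\alpha/2+1-n}\bigr)\Bigr)dz .
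\]
The first term is odd in $z$ and integrates to zero over the annulus. The second is integrable over the whole disk.
\end{proof}

\subsection{Analyticity of the basis and of the symmetric functions}

\begin{theorem}\label{main}
Let $\phi_0\in\mathcal{A}^{1,\alpha}_{\partial\Omega}$, and let $\lambda\ne0$ be an eigenvalue of $K^*_{\phi_0}$ of multiplicity $m$. There are $\delta>0$ and an open neighborhood $\mathcal{U}$ of $\phi_0$ in $\mathcal{A}^{1,\alpha}_{\partial\Omega}$ with the following properties.
\begin{itemize}
\item[(i)] For every $\phi\in\mathcal{U}$, the operator $K^*_\phi$ has exactly $m$ eigenvalues $\lambda_1[\phi]\le\dots\le\lambda_m[\phi]$ in $(\lambda-\delta,\lambda+\delta)$, counted with multiplicity.
\item[(ii)] The span of the corresponding eigenfunctions has a $\langle\cdot,\cdot\rangle_\phi$-orthonormal basis $\mu_1[\phi],\dots,\mu_m[\phi]$ such that each $\mu_j$ is real analytic from $\mathcal{U}$ to $C^{0,\alpha}(\partial\Omega)$.
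\item[(iii)] The functions $\phi\mapsto\Lambda^m_h(\lambda_1[\phi],\dots,\lambda_m[\phi])$, $h=1,\dots,m$, are real analytic on $\mathcal{U}$.
\end{itemize}
\end{theorem}

The word ``orthonormal'' needs a convention in one case, here as in \cite{DLLM}. If $n=2$ and $\lambda=\frac12$, then $\langle\cdot,\cdot\rangle_{\phi_0}$ may fail to be positive on the eigenspace, so that no orthonormal basis exists. For example, $\langle1,1\rangle_I=0$ on the unit circle. When this happens, and only then, we replace $E_2$ by $E_2+c$ with a large constant $c$. The operator $K^*_\phi$ is not affected.

\begin{proof}
We take $\phi_0=I$ and shrink $\mathcal{V}$ when necessary. Choose $\delta$ so that the disk $|\tau-\lambda|\le\delta$ meets $\mathrm{spec}(K^*_I)\cup\{0,\frac12\}$ only at $\lambda$. By Lemma \ref{holo} and the Neumann series, the Riesz projector
\[
P_\phi:=\frac1{2\pi i}\int_{|\tau-\lambda|=\delta}(\tau-K^*_\phi)^{-1}\,d\tau
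\]
on $L^2(\partial\Omega)$ is holomorphic in $\phi\in\mathcal{V}$. For real $\phi$ it preserves real functions. Since $K^*_\phi$ is compact, the range $V_\phi$ of $P_\phi$ is finite-dimensional, and it is the sum of the algebraic eigenspaces of the eigenvalues in the disk \cite[III, \S6]{Ka95}. As soon as $\|P_\phi-P_I\|<1$, each of the two projectors is injective on the range of the other, so $P_\phi$ maps $V_I$ isomorphically onto $V_\phi$.

We first identify $V_I$. As $K^*_I$ is invertible on $V_I$, Lemma \ref{smooth} gives $V_I\subseteq C^{0,\alpha}(\partial\Omega)$. If $\lambda\ne\frac12$, then $\frac12-K^*_I$ is also invertible on $V_I$, and the elements of $V_I$ have zero integral by (b). By (c), the form $\langle\mu,\eta\rangle_I$ is thus positive definite on the real functions of $V_I$, except possibly when $n=2$ and $\lambda=\frac12$. In that case it is positive definite on those with zero integral, and adding $c$ to $E_2$ adds $c\int\mu\int\eta$, which makes it positive definite for large $c$. By (a), $K^*_I$ is then diagonalizable on $V_I$. So $V_I$ is the eigenspace of $\lambda$, and it has a real orthonormal basis $e_1,\dots,e_m$.

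Apply the Gram-Schmidt process for the bilinear form $\langle\cdot,\cdot\rangle_\phi$ to $P_\phi e_1,\dots,P_\phi e_m$. It involves only sums, products, and inverse square roots of numbers close to $1$. We obtain a basis $\mu_1[\phi],\dots,\mu_m[\phi]$ of $V_\phi$ that is holomorphic with values in $L^2$, is real for real $\phi$, and satisfies $\langle\mu_i[\phi],\mu_j[\phi]\rangle_\phi=\delta_{ij}$. Consequently,
\begin{equation}\label{A}
K^*_\phi[\mu_i[\phi]]=\sum_{j=1}^m(A_\phi)_{ij}\,\mu_j[\phi],\qquad\text{where}\quad(A_\phi)_{ij}:=\bigl\langle K^*_\phi[\mu_i[\phi]],\mu_j[\phi]\bigr\rangle_\phi .
\end{equation}
The matrix $A_\phi$ is holomorphic in $\phi$, and $A_I=\lambda1_m$ is invertible. Iterating \eqref{A}, we get
\[
\mu_i[\phi]=\sum_{j=1}^m(A_\phi^{-M})_{ij}\,(K^*_\phi)^M[\mu_j[\phi]] .
\]
By Lemma \ref{smooth}, $\mu_i$ is therefore bounded from $\mathcal{V}$ to $C^{0,\alpha}(\partial\Omega)$. In particular, each value $\mu_i[\phi](x)$ is the limit, uniform in $\phi$, of the averages of $\mu_i[\phi]$ over small neighborhoods of $x$. These averages are holomorphic in $\phi$, and hence so is $\mu_i[\phi](x)$. Criterion (H), applied with point values and H\"older quotients, shows that $\mu_i$ is holomorphic with values in $C^{0,\alpha}(\partial\Omega)$.

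Finally, let $\mathcal{U}$ be the set of real elements of $\mathcal{V}$. For $\phi\in\mathcal{U}$, the matrix $A_\phi$ represents $K^*_\phi$ on $V_\phi$, and it is real and symmetric by (a). So it is diagonalizable with $m$ real eigenvalues, which proves (i) and (ii). Statement (iii) follows because $\Lambda^m_h(\lambda_1[\phi],\dots,\lambda_m[\phi])$ is the sum of the principal $h\times h$ minors of $A_\phi$.
\end{proof}

\section{The first derivative of the NP-eigenvalues}\label{sec:derivative}

We keep $\phi_0=I$ and fix $\theta\in C^{1,\alpha}(\partial\Omega,\mathbb{R}^n)$, extended to $\mathbb{R}^n$ as before. For small real $t$ we put
\[
\phi_t:=I+t\theta,\qquad\Omega_t:=\phi_t(\Omega),\qquad\psi_{i,t}:=\mu_i[\phi_t]\circ\phi_t^{-1},\qquad u_{i,t}:=S_{\partial\Omega_t}[\psi_{i,t}],
\]
and we drop the index $t$ when $t=0$.

\subsection{Boundary limits on a moving surface}

The usual proof of the jump formula works equally well when the surface moves, and it gives the following lemma.

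\begin{lemma}\label{moving}
Let $t\to0$ and $\xi\to x\in\partial\Omega$. Then $\nabla u_{i,t}(\xi)$ tends to $\nabla u_i^+(x)$ if $\xi\in\Omega_t$, and to $\nabla u_i^-(x)$ if $\xi\notin\overline{\Omega_t}$.
\end{lemma}

\begin{proof}
Write $\xi=x_*\mp\varepsilon\nu_*$, where $x_*$ is a point of $\partial\Omega_t$ nearest to $\xi$, $\nu_*$ is the outer normal there, and the upper sign refers to $\xi\in\Omega_t$. Then $x_*\to x$ and $\varepsilon\to0^+$. Fix $r<r_0$ and a Lipschitz function $\chi$ equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. We split
\[
\nabla u_{i,t}(\xi)=\int_{\partial\Omega_t}\nabla E_n(\xi-y)\,\psi_{i,t}(y)\,d\sigma_y
\]
into a near part and a far part by means of the cutoff $\chi(|y-x_*|/r)$. In the far part, the integrand pulled back to $\partial\Omega$ converges uniformly, to a limit that depends only on $x$ and $r$.

In the near part we use the coordinates \eqref{graph} on $\partial\Omega_t$ at $x_*$. The segment from $y$ to $x_*+z$ has length $O(|z|^{1+\alpha})$, and its distance from $\xi$ is at least $|z|$. Also, the densities $\psi_{i,t}$ are bounded in $C^{0,\alpha}$. So we may replace $y$ by $x_*+z$ in the kernel and in the cutoff, and $\psi_{i,t}(y)\,d\sigma_y$ by $\psi_{i,t}(x_*)\,dz$, with an error $O(|z|^{\alpha+1-n})$ in the integrand. The near part is therefore
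\[
\psi_{i,t}(x_*)\int_{z\perp\nu_*}\chi\Bigl(\frac{|z|}{r}\Bigr)\frac{z\pm\varepsilon\nu_*}{s_n(|z|^2+\varepsilon^2)^{n/2}}\,dz+O(r^\alpha).
\]
The tangential component of the integral vanishes by symmetry. Its normal component contains one half of the Poisson kernel of a half-space. Hence the first term tends to $\pm\frac12\psi_i(x)\nu_\Omega(x)$.

Thus $\limsup|\nabla u_{i,t}(\xi)-v_r^\pm|\le Cr^\alpha$ for a vector $v_r^\pm$ that depends only on $x$, $r$, and the side. The special case $t=0$ gives $|\nabla u_i^\pm(x)-v_r^\pm|\le Cr^\alpha$. We conclude by letting $r\to0$.
\end{proof}

\subsection{From Green's identity to the derivative}

\begin{theorem}\label{derivative}
In the setting of Theorem \ref{main} with $\phi_0=I$, the matrix $A_\phi$ of \eqref{A} satisfies
\begin{equation}\label{dA}
\dot A_{ij}:=\frac{d}{dt}(A_{I+t\theta})_{ij}\Big|_{t=0}=-\int_{\partial\Omega}(\theta\cdot\nu_\Omega)\,\nabla u_i^+\cdot\nabla u_j^-\,d\sigma .
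\end{equation}
If $\lambda\ne\frac12$, this can be written as
\begin{equation}\label{dA2}
\dot A_{ij}=\int_{\partial\Omega}(\theta\cdot\nu_\Omega)\Bigl(-\nabla_{\partial\Omega}u_i\cdot\nabla_{\partial\Omega}u_j+\frac{\frac12+\lambda}{\frac12-\lambda}\,(\nu_\Omega\cdot\nabla u_i^+)(\nu_\Omega\cdot\nabla u_j^+)\Bigr)d\sigma .
\end{equation}
Moreover, for $h=1,\dots,m$,
\begin{equation}\label{dL}
\frac{d}{dt}\Lambda^m_h(\lambda_1[I+t\theta],\dots,\lambda_m[I+t\theta])\Big|_{t=0}=\lambda^{h-1}\binom{m-1}{h-1}\sum_{i=1}^m\dot A_{ii}.
\end{equation}
\end{theorem}

\begin{proof}
Since $E_n$ is even, Fubini's theorem gives
\[
(B_t)_{ij}:=\int_{\partial\Omega_t}\psi_{i,t}\,u_j\,d\sigma=\int_{\partial\Omega}\psi_j\,u_{i,t}\,d\sigma .
\]
By orthonormality, $B_t\to1_m$ as $t\to0$. We apply \eqref{green} on $\Omega_t$ with $u=u_{i,t}$ and $v=u_j$, and then on $\Omega$ with the roles exchanged. In view of \eqref{A}, we find
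\[
\int_{\Omega_t}\nabla u_{i,t}\cdot\nabla u_j\,dx=\bigl(\tfrac12B_t-A_{\phi_t}B_t\bigr)_{ij},\qquad
\int_{\Omega}\nabla u_{i,t}\cdot\nabla u_j\,dx=\bigl(\tfrac12B_t-\lambda B_t\bigr)_{ij}.
\]
Subtracting, we obtain the exact identity
\begin{equation}\label{layer}
\bigl((A_{\phi_t}-\lambda1_m)B_t\bigr)_{ij}=-\Bigl(\int_{\Omega_t\setminus\overline\Omega}-\int_{\Omega\setminus\overline{\Omega_t}}\Bigr)\nabla u_{i,t}\cdot\nabla u_j\,dx .
\end{equation}

Both sets on the right lie within distance $O(|t|)$ of $\partial\Omega$, so they have volume $O(|t|)$. Each of them is inside one of the two domains and outside the other. By Lemma \ref{moving}, the integrand has boundary limit $\nabla u_i^+\cdot\nabla u_j^-$ on the first set and $\nabla u_i^-\cdot\nabla u_j^+$ on the second. Now \eqref{jump} gives $\nu_\Omega\cdot\nabla u_i^\pm=(\pm\frac12-\lambda)\psi_i$, so both limits are equal to
\begin{equation}\label{g}
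g:=\nabla_{\partial\Omega}u_i\cdot\nabla_{\partial\Omega}u_j-\bigl(\tfrac12-\lambda\bigr)\bigl(\tfrac12+\lambda\bigr)\psi_i\psi_j .
\end{equation}
Extend $g$ continuously to $\mathbb{R}^n$. As $\partial\Omega$ is compact, the supremum of $|\nabla u_{i,t}\cdot\nabla u_j-g|$ over the two sets tends to zero with $t$. Hence the right-hand side of \eqref{layer} equals
\[
-\Bigl(\int_{\Omega_t}g\,dx-\int_\Omega g\,dx\Bigr)+o(t)=-t\int_{\partial\Omega}(\theta\cdot\nu_\Omega)\,g\,d\sigma+o(t).
\]
For smooth $g$, the last equality follows from a change of variables and the divergence theorem. It extends to continuous $g$ by uniform approximation, because the two sets have volume $O(|t|)$.

Dividing \eqref{layer} by $t$ now yields \eqref{dA}, and \eqref{g} turns it into \eqref{dA2}. Finally, $A_{\phi_t}=\lambda1_m+t\dot A+o(t)$. The derivative at $t=0$ of a principal $h\times h$ minor is therefore $\lambda^{h-1}$ times the sum of the corresponding entries $\dot A_{ii}$. Each index occurs in $\binom{m-1}{h-1}$ of these minors, which proves \eqref{dL}.
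\end{proof}

\section{Comparison with earlier work}\label{sec:comparison}

\subsection{Comparison with the proof of analyticity}

The reduction to the matrix $A_\phi$, through a Riesz projector and the Gram-Schmidt process, is that of \cite{DLLM}, which in turn draws on \cite{Ka95,LaLa04}. The difference is in the analytic input. The proof in \cite{DLLM} imports the analyticity of the single-layer and NP-operators in Schauder spaces from \cite[Theorem 3.2]{DaLuMu22}, where it is deduced from \cite{LaRo04,LaRo08}. It also imports the H\"older mapping properties of $K^*_{\partial\Omega}$ in order to compare the spectra in $L^2$ and $C^{0,\alpha}$. Lemmas \ref{holo} and \ref{smooth} replace both inputs. They say less than the theorem of Lanza de Cristoforis and Rossi, which we do not reprove, but the eigenvalue equation makes up the difference.

Shape holomorphy of boundary integral operators was proved through complex parametrizations by Henr\'iquez and Schwab \cite{HeSc21} for $C^2$ curves. D\"olz and Henr\'iquez \cite{DoHe} obtained it in $L^2$ for parametric families of surfaces in $\mathbb{R}^3$, and Lemma \ref{holo} is a simple variant of their result. The splitting in Lemma \ref{smooth} is the classical one for H\"older estimates of potentials (see Miranda \cite[Chap.~II]{Mi70}). What matters here is that it uses only size and parity, and so it survives complexification. We pass from $L^2$ to a H\"older space, whereas the recent paper of Henr\'iquez \cite{He26} takes analyticity in H\"older spaces as known and passes to Sobolev spaces.

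\subsection{Comparison with the computation of the derivative}

Formula \eqref{dA2} is due to Grieser et al.~\cite{GrEtAl09} and Grieser \cite{Gr14} for smooth normal perturbations, and to \cite{DLLM} in the present generality. Grieser differentiates the transmission conditions, and the authors of \cite{DLLM} differentiate the double-layer operator. Identity \eqref{layer} and Lemma \ref{moving} take the place of the computation in \cite[Section 5]{DLLM} and of the appendix on singular integrals that supports it.

The idea of expressing a spectral shift as an integral over a thin layer is not ours. It is familiar in the perturbation theory of electromagnetic resonators; see Johnson et al.~\cite{JoEtAl02} and Yan, Lalanne, and Qiu \cite{YaLaQi20}, where the fields on the two sides of the interface are paired as in \eqref{dA}. Ammari et al.~\cite{AmEtAl10} give a rigorous argument of this kind, based on gradient estimates, for the eigenvalues of a conductivity problem. For the NP-operator, Green's identity and the classical proof of the jump formula turn out to suffice, even for $C^{1,\alpha}$ boundaries, multiple eigenvalues, and perturbations in arbitrary directions.

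\end{document}
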